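\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Area}{\mathcal{A}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\title{An area inequality for uniformly close surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Cohen-Steiner and Edelsbrunner about the areas of two surfaces that are close in the Fr\'echet distance. Let $f$ be an immersion of a closed surface $M$ into $\R^3$, and let $g$ be any Lipschitz map with $|f-g|\le\delta$. We show that
\[
\Area(f)-\Area(g)\le 2\delta\int_M |H|+4\delta^2\int_M K_-,
\]
where $H$ is the mean curvature of $f$ and $K_-$ is the negative part of its Gauss curvature. Neither term can be omitted, even if the curvature of $g$ is taken into account. In particular, total absolute Gauss curvature alone does not control the difference of the areas.

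The proof uses Morse theory for the distance functions centred along the normal lines of $f$. It yields an inequality of the same kind in every dimension and codimension.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

F\'ary \cite{Fary} bounded the length of a closed curve, and the area of a closed surface, in terms of its total absolute curvature and the radius of a ball containing it. This radius measures the distance of the curve or surface from a point. The \emph{Fr\'echet distance} $d_F(X_1,X_2)$ of two homeomorphic compact subsets of Euclidean space is the infimum of $\max|x-\phi(x)|$ over all homeomorphisms $\phi:X_1\to X_2$. Cohen-Steiner and Edelsbrunner \cite{CSE} used it to obtain inequalities of F\'ary's type for pairs:

\begin{theorem}[Cohen-Steiner--Edelsbrunner]\label{thm:CSE}
There is an explicit constant $c$ such that the lengths of smooth closed curves $\Gamma_1,\Gamma_2\subset\R^3$ satisfy
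\[
|L(\Gamma_1)-L(\Gamma_2)|\le c\,d_F(\Gamma_1,\Gamma_2)\Big(\int_{\Gamma_1}|\kappa|+\int_{\Gamma_2}|\kappa|\Big),
\]
and such that smooth closed connected surfaces $\Sigma_1,\Sigma_2\subset\R^3$ bounding homeomorphic compact solids $\Omega_1,\Omega_2$ satisfy
\[
\Big|\int_{\Sigma_1}H-\int_{\Sigma_2}H\Big|\le c\,d_F(\Omega_1,\Omega_2)\Big(\int_{\Sigma_1}|K|+\int_{\Sigma_2}|K|\Big).
\]
\end{theorem}

\noindent Here $\kappa$ is the curvature of a curve, and $H$ and $K$ are the sum and the product of the principal curvatures of a surface. We omit volume forms from our integrals.

The proof of Theorem \ref{thm:CSE} has two steps. Crofton's formula expresses length and total mean curvature through the topology of plane sections, that is, through the level sets of height functions. The stability of persistence diagrams \cite{CEH} then compares these functions on the two objects. Area is computed from intersections with lines, and is not reached by this argument. In the closing discussion of \cite{CSE} it is asked whether there is a similar bound for the difference of two areas, extending F\'ary's inequality for surfaces to pairs.

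Area is known to be stable when the normals converge as well as the positions \cite{MT,HPW}. Without control of the normals, Fu's uniqueness theorem for normal cycles \cite{Fu} leads to qualitative convergence results when these cycles have bounded mass. Quantitative results, which rest on a lower bound for the $\mu$-reach, are available for the curvature measures of offsets \cite{CCLT} and, with a linear rate, for the persistent intrinsic volumes of Cohen-Steiner and Commaret \cite{CC}. We compare the areas themselves. Our inequality involves no reach, and its coefficients are the integrals of the absolute values of the densities in Steiner's formula for just one of the two surfaces.

Throughout, $f:M\to\R^d$ is a smooth immersion of a closed $n$-dimensional manifold, $d>n$, and $N$ is its unit normal bundle with the metric induced by the normal connection. For a normal vector $v$, the shape operator $A_v$ is defined by $\langle A_vX,Y\rangle=-\langle \nabla^2f(X,Y),v\rangle$. We write
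\[
\det(I+sA_v)=1+\sum_{k=1}^n s^k\sigma_k(A_v).
\]
The area of a Lipschitz map $g:M\to\R^d$ is $\Area(g)=\int_M\Jac g$. Given $\delta>0$, let $M_\delta$ be the set of points at which $\delta\|A_\xi\|<1$ for all unit normals $\xi$, where $\|\cdot\|$ is the operator norm. Put
\[
J_\delta=\min_{|v|\le\delta}\det(I+A_v)\ \text{ on }M_\delta,\qquad J_\delta=0\ \text{ on }M\setminus M_\delta .
\]
Let $N_\delta\subset N$ be the open set of those $\xi$ for which $I+\delta A_\xi$ is invertible and has exactly one negative eigenvalue. Our basic estimate concerns hypersurfaces, and holds for every $\delta>0$.

\begin{proposition}\label{prop:main}
If $d=n+1$ and $g:M\to\R^{n+1}$ is a Lipschitz map with $|f-g|\le\delta$, then
\begin{equation}\label{eq:main}
\Area(g)\ \ge\ \int_M J_\delta-2\int_{N_\delta}|\det(I+\delta A_\xi)| .
\end{equation}
\end{proposition}

The last integral is the area of the part of the parallel hypersurfaces at distance $\delta$ that has passed exactly one focal point. The estimate is sharp. If $M_\delta=M$, and $f$ is a convex hypersurface or a mean convex surface, then equality holds for the inner parallel hypersurface. Proposition \ref{prop:main} gives the following answer to the question above.

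\begin{theorem}\label{thm:surfaces}
Let $f$ be a smooth immersion of a closed surface $M$ into $\R^3$, and let $g:M\to\R^3$ be a Lipschitz map with $|f-g|\le\delta$. Then
\begin{equation}\label{eq:surfaces}
\Area(f)-\Area(g)\le 2\delta\int_M|H|+4\delta^2\int_M K_- ,
\end{equation}
where $H$ and $K_-=\max\{-K,0\}$ refer to $f$. Consequently, if $\Sigma_1,\Sigma_2\subset\R^3$ are smooth closed surfaces with $d_F(\Sigma_1,\Sigma_2)=\delta$, then
\begin{equation}\label{eq:pairs}
|\Area(\Sigma_1)-\Area(\Sigma_2)|\le\max_{i=1,2}\Big\{2\delta\int_{\Sigma_i}|H|+2\delta^2\Big(\int_{\Sigma_i}|K|-2\pi\chi(\Sigma_i)\Big)\Big\}.
\end{equation}
\end{theorem}

There is a corresponding statement for arbitrary submanifolds.

\begin{theorem}\label{thm:general}
There is a constant $C=C(n,d)$ such that every Lipschitz map $g:M\to\R^d$ with $|f-g|\le\delta$ satisfies
\[
\Area(f)-\Area(g)\le C\sum_{k=1}^n\delta^k\int_N|\sigma_k(A_\xi)| .
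\]
When $d=n+1$ one can take $C=2$.
\end{theorem}

Up to normalization, the first integral in this sum is the $L^1$ norm of the mean curvature vector and the last is the total absolute curvature of Chern and Lashof \cite{CL}.

In view of Theorem \ref{thm:CSE} and of F\'ary's inequality, one might hope to replace the two curvature integrals in \eqref{eq:pairs} by a single one. This is impossible.

\begin{proposition}\label{prop:examples}
For each of the conditions below, there is a sequence of pairs of smooth compact solids $\Omega_1,\Omega_2$ in a fixed ball of $\R^3$, with boundaries $\Sigma_1,\Sigma_2$, along which the condition holds, $d_F(\Omega_1,\Omega_2)\to0$, and $\Area(\Sigma_1)-\Area(\Sigma_2)$ has a positive limit.
\begin{enumerate}
\item[(a)] Both surfaces are topological spheres, and $\int_{\Sigma_1}|K|+\int_{\Sigma_2}|K|$ is bounded.
\item[(b)] The $L^1$ norms of both second fundamental forms are bounded.
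\end{enumerate}
\end{proposition}

Several of our tools are classical. The Jacobian of the nearest point projection is used as in \cite{Federer59}, and the use of degree to bound area from below goes back to the theory of Lebesgue area \cite{Rado}. The fact that components of sublevel sets merge at critical points of index one underlies \cite{CSE,CEH}, and the persistence of distance functions is studied in \cite{CC}. The main observation here is that the measure of the normal lines along which such a merger occurs is controlled by the last integral in \eqref{eq:main}.

Section \ref{sec:distance} contains the Morse theory and a counting lemma. We prove Proposition \ref{prop:main} and Theorem \ref{thm:surfaces} in Section \ref{sec:hyper}, and Theorem \ref{thm:general} in Section \ref{sec:codim}. The examples for Proposition \ref{prop:examples} are constructed in Section \ref{sec:examples}.

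\section{Distance functions along a normal segment}\label{sec:distance}

In this section we fix a radius $r>0$. For $p\in\R^d$ let
\[
d_p(y)=|f(y)-p|,\qquad U(p)=\{y\in M: d_p(y)<r\}.
\]
A point $x$ is critical for $d_p^2$ exactly when $p=f(x)+v$ for a normal vector $v$ at $x$. In that case the Hessian of $d_p^2/2$ at $x$ is $I+A_v$. The normal exponential map $\Phi(x,v)=f(x)+v$ is a local diffeomorphism where $I+A_v$ is invertible.

We say that $x$ is an \emph{$r$-foot of $p$ at $y$} if there is a component $C$ of $U(p)$ such that $y\in\overline C$ and $x$ is the unique minimum point of $d_p$ on $C$. If $y\in U(p)$, then $p$ has at most one $r$-foot at $y$.

The map $\xi\mapsto\Phi(r\xi)$ on the $(d-1)$-dimensional manifold $N$ has Jacobian
\begin{equation}\label{eq:jac}
r^{d-n-1}|\det(I+rA_\xi)| .
\end{equation}
Let $Z_r\subset\R^d$ be the image of the set where \eqref{eq:jac} vanishes. The area formula \cite[3.2.5]{Federer69} gives $\mathcal H^{d-1}(Z_r)=0$. If $p\notin Z_r$, all critical points of $d_p$ with value $r$ are non-degenerate.

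\begin{lemma}\label{lem:morse}
\leavevmode
\begin{enumerate}
\item[(i)] If $z$ is a non-degenerate critical point of $d_p$ with index one and value $r$, then $p$ has at most two $r$-feet at $z$.
\item[(ii)] Let $p\notin Z_r$, and let $C$ be a component of $U(p)$ whose boundary contains no critical point of $d_p$ of index one. Then $\overline C$ is a component of $\{d_p\le r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a Morse chart around a critical point of value $r$, the set $U(p)$ is the intersection of a ball with $\{(a,b):|a|<|b|\}$, where the dimension of the variable $b$ is the index. For index one this set has two components. Thus $z$ lies in the closure of at most two components of $U(p)$, which proves (i).

For (ii), let $z\in\partial C$. Then $d_p(z)=r$ and $z$ is not a local minimum. So $z$ is a regular point or a critical point of index at least two. In both cases it has a neighbourhood $V$ such that $V\cap U(p)$ is connected and dense in $V\cap\{d_p\le r\}$. Hence $V\cap\{d_p\le r\}\subset\overline C$. The connected set $\overline C$ is therefore open and closed in $\{d_p\le r\}$.
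\end{proof}

We now let $p$ move along a normal line.

\begin{lemma}\label{lem:ray}
Let $\xi$ be a unit normal at $x$ with $I+rA_\xi$ positive definite, and put $p_s=f(x)+s\xi$. Let $0\le a<r$ and assume that $p_s\notin Z_r$ for all $s\in[a,r)$. Denote by $C_s$ the component of $U(p_s)$ containing $x$. Then at least one of the following holds.
\begin{enumerate}
\item[(F)] For all $s,t\in[a,r)$ we have $C_s\cap U(p_t)\subset C_t$, and
\begin{equation}\label{eq:ball}
d_{p_r}>r\quad\text{on }C_s\setminus\{x\}.
\end{equation}
\item[(B)] There are $s\in[a,r)$ and a vector $\eta\in N_r$, based at a point $z$, such that $p_s=f(z)+r\eta$ and $x$ is an $r$-foot of $p_s$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with three observations.

(1) If $y\in C_s$, then $y\in C_t$ for $t$ near $s$. Indeed, $y$ is joined to $x$ by a path in $U(p_s)$, and this path is compact.

(2) If $s_i\to s\in[a,r]$ and $y_i\in\overline{C_{s_i}}$ converge to $y$, then $x$ and $y$ lie in the same component of $\{d_{p_s}\le r\}$. Indeed, a subsequence of the compact connected sets $\overline{C_{s_i}}$ has a Hausdorff limit, which is a connected subset of $\{d_{p_s}\le r\}$ containing $x$ and $y$.

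(3) The sets $\overline{C_s}$ shrink to $\{x\}$ as $s\to r$. This follows from (2), because $x$ is a strict local minimum of $d_{p_r}$ with value $r$.

Call $s\in[a,r)$ \emph{exceptional} if $\partial C_s$ contains a critical point of $d_{p_s}$ of index one. In a fixed small chart around $x$, the function $d_{p_s}^2$ has positive definite Hessian for $s$ near $r$. By (3), no such $s$ is exceptional.

The exceptional values also form a closed set. To see this, suppose that exceptional values $s_i$ converge to a non-exceptional $s\in[a,r)$. By (2) and Lemma \ref{lem:morse}(ii), a subsequence of the corresponding critical points converges to a critical point $z\in\partial C_s$ of $d_{p_s}$. Since $p_s\notin Z_r$, this point is non-degenerate. Its index is then one by continuity of the Hessian, a contradiction.

Suppose that an interval $[b,r)\subset[a,r)$ contains no exceptional value. Fix $y\in M$. Since $s\mapsto d_{p_s}(y)$ is convex, the set $T=\{s\in[b,r):y\in U(p_s)\}$ is an interval. Its subset $\{s\in T:y\in C_s\}$ is open in $T$ by (1). It is closed in $T$ by (2), Lemma \ref{lem:morse}(ii), and the identity $\overline{C_s}\cap U(p_s)=C_s$. Thus $C_s\cap U(p_t)\subset C_t$ for $s,t\in[b,r)$. If $y\in C_s$ and $d_{p_r}(y)\le r$, then $[s,r)\subset T$ by convexity. Hence $y\in C_t$ for all $t\in[s,r)$, and $y=x$ by (3). This proves the assertions of (F) on $[b,r)$.

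If there is no exceptional value, we take $b=a$. Otherwise let $s$ be the largest one. By (1), every $y\in C_s\setminus\{x\}$ lies in $C_b$ for some $b>s$. By what we have just shown, $d_{p_r}(y)>r$, and so
\begin{equation}\label{eq:minimum}
d_{p_s}(y)\ge d_{p_r}(y)-(r-s)>s=d_{p_s}(x).
\end{equation}
Thus $x$ is the unique minimum point of $d_{p_s}$ on $C_s$, and (B) holds.
\end{proof}

Note that \eqref{eq:minimum} also applies in case (F). There it shows that $x$ is the unique minimum point of $d_{p_s}$ on $C_s$ for every $s\in[a,r)$.

The next lemma converts a bound on the number of feet into a bound on their measure. We state it in a form that covers all four of its applications below.

\begin{lemma}\label{lem:count}
Let $W$ be an open subset of the normal bundle on which $\Phi$ is a local diffeomorphism, and let $X$ and $Y$ be Riemannian manifolds of the same dimension $m$. Let $\varpi:W\to Y$ be smooth and let $\omega\ge0$ be a Borel function on $Y$. Assume that at each $w\in W$ the linear map $d\varpi\circ(d\Phi)^{-1}$ multiplies $m$-dimensional volumes by at most $1/\omega(\varpi(w))$.

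Let $h:X\to\R^d$ be locally Lipschitz, let $\zeta:X\to M$ be continuous, and assume that $h(u)$ has at most $\ell$ $r$-feet at $\zeta(u)$ for each $u\in X$. Define
\[
\mathcal R=\{(u,(x,v))\in X\times W:\ h(u)=\Phi(x,v),\ x\text{ is an $r$-foot of $h(u)$ at }\zeta(u)\}.
\]
Then $S=\{\varpi(w):(u,w)\in\mathcal R\}$ is measurable, and
\[
\int_S\omega\le\ell\int_X\Jac h .
\]
\end{lemma}

\begin{proof}
We first check that $\mathcal R$ is a Borel set. The set $\mathcal O$ of triples $(p,x,y')$ such that $x$ and $y'$ lie in the same component of $U(p)$ is open. The condition that $x\in U(p)$ and $y$ lies in the closure of its component says that, for each $j$, there is $y'$ at distance less than $1/j$ from $y$ with $(p,x,y')\in\mathcal O$. This is a $G_\delta$ condition. The point $x$ fails to be the unique minimum on its component exactly when $(p,x)$ lies in the projection of
\[
\{(p,x,y')\in\mathcal O:\ y'\ne x,\ d_p(y')\le d_p(x)\},
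\]
and this projection is $\sigma$-compact.

Partition $W$ into countably many Borel sets $B_i$, each contained in an open set $W_i\subset W$ on which $\Phi$ is injective. On the open set $h^{-1}(\Phi(W_i))$ define the locally Lipschitz maps $w_i=(\Phi|_{W_i})^{-1}\circ h$ and $\varphi_i=\varpi\circ w_i$. Let $X_i$ be the Borel set of those $u$ with $w_i(u)\in B_i$ and $(u,w_i(u))\in\mathcal R$. Then $S=\bigcup_i\varphi_i(X_i)$ is measurable. Since $x$ and $\Phi(x,v)$ determine $v$, each $u$ belongs to at most $\ell$ of the sets $X_i$. By assumption, $(\omega\circ\varphi_i)\Jac\varphi_i\le\Jac h$ almost everywhere. The area formula gives
\[
\int_S\omega\le\sum_i\int_{X_i}(\omega\circ\varphi_i)\Jac\varphi_i\le\sum_i\int_{X_i}\Jac h\le\ell\int_X\Jac h.\qedhere
\]
\end{proof}

The hypothesis on $\varpi$ and $\omega$ is satisfied by
\begin{equation}\label{eq:standard}
W=\{(x,v):x\in M_\delta,\ |v|<\delta\},\quad Y=M,\quad\varpi(x,v)=x,\quad\omega=J_\delta .
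\end{equation}
Indeed, in this case $d\varpi\circ(d\Phi)^{-1}$ is the orthogonal projection onto the tangent space at $x$, followed by $(I+A_v)^{-1}$.

\section{Proof of Proposition \ref{prop:main} and Theorem \ref{thm:surfaces}}\label{sec:hyper}

The areas of the maps $f+t(g-f)$ converge to $\Area(g)$ as $t\to1$. Here and in the next section we may therefore assume that $|f-g|<\delta$.

Let $d=n+1$ and $r=\delta$. We apply Lemma \ref{lem:count} twice with the data \eqref{eq:standard}. First take $X=M$, $h=g$ and $\zeta=\mathrm{id}$. Since $y\in U(g(y))$, we can take $\ell=1$. We obtain a set $S_1\subset M_\delta$ with
\begin{equation}\label{eq:S1}
\int_{S_1}J_\delta\le\Area(g).
\end{equation}
Next take $X=N_\delta$ and $h(\eta)=\Phi(\delta\eta)$, and let $\zeta(\eta)$ be the base point of $\eta$. By Lemma \ref{lem:morse}(i), we can take $\ell=2$. We obtain a set $S_2\subset M_\delta$ with
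\begin{equation}\label{eq:S2}
\int_{S_2}J_\delta\le2\int_{N_\delta}|\det(I+\delta A_\eta)| .
\end{equation}
Proposition \ref{prop:main} follows by adding \eqref{eq:S1} and \eqref{eq:S2}, once we have shown the following.

\begin{lemma}\label{lem:cover}
Almost every point of $M_\delta$ lies in $S_1\cup S_2$.
\end{lemma}

\begin{proof}
Since $\Phi$ is a local diffeomorphism on $W$, the set $W\cap\Phi^{-1}(Z_\delta)$ is $\mathcal H^n$-null, and so is its projection to $M$. Let $x\in M_\delta\setminus S_2$ lie outside this projection. We show that $x\in S_1$.

Choose a unit normal $\nu$ at $x$ and put $p_s=f(x)+s\nu$ for $s\in\R$. For $|s|<\delta$, let $C_s$ be the component of $x$ in $U(p_s)$. Lemma \ref{lem:ray} applies to both $\nu$ and $-\nu$ with $a=0$, and alternative (B) is excluded because $x\notin S_2$. Thus $x$ is the unique minimum point of $d_{p_s}$ on $C_s$ for $|s|<\delta$. Moreover,
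\begin{equation}\label{eq:twosided}
C_s\cap U(p_t)\subset C_t,\qquad d_{p_{\pm\delta}}>\delta\ \text{ on }C_s\setminus\{x\}\qquad(|s|,|t|<\delta).
\end{equation}
For parameters of the same sign this is (F). If $y\in C_s$ and $d_{p_t}(y)\le\delta$ for some $t$ of the opposite sign, then $y\in U(p_0)$ by convexity. Hence $y\in C_0$, and (F) applies again.

Consider the open set $D=\bigcup_{|s|<\delta}C_s$. For $q\in\R^{n+1}$, let $\pi(q)$ be the component of $q-f(x)$ orthogonal to $\nu$. If $|\pi(f(y))|<\delta$, then
\[
T_y=\{s\in\R:d_{p_s}(y)<\delta\}
\]
is an open interval of length $2(\delta^2-|\pi(f(y))|^2)^{1/2}$. For $y\in D\setminus\{x\}$ this interval meets $(-\delta,\delta)$, and its closure omits $\pm\delta$ by \eqref{eq:twosided}. Its length is thus less than $2\delta$. It follows that $x$ is the only zero of $\pi\circ f$ in $D$. It also follows that
\begin{equation}\label{eq:saturated}
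y\in D,\ s\in T_y\quad\Longrightarrow\quad |s|<\delta,\ y\in C_s .
\end{equation}

We claim that $|\pi\circ f|\ge\delta$ on $\partial D$. If not, there are $y\in\partial D$ and $s\in T_y$. Let $V\subset U(p_s)$ be a connected neighbourhood of $y$. It contains a point of $D$, which lies in $C_s$ by \eqref{eq:saturated}. Then $V\subset C_s\subset D$, which is absurd.

The zero $x$ of $\pi\circ f$ is non-degenerate, so $\pi\circ f:\overline D\to\nu^\perp$ has degree one modulo two at the origin. By the claim and the inequality $|f-g|<\delta$, the linear homotopy from $\pi\circ f$ to $\pi\circ g$ has no zero on $\partial D$. Hence there are $y\in D$ and $s\in\R$ with $g(y)=p_s$. Now $s\in T_y$, so $|s|<\delta$ and $y\in C_s$ by \eqref{eq:saturated}. Therefore $x$ is a $\delta$-foot of $g(y)$ at $y$, and $x\in S_1$.
\end{proof}

We can rewrite \eqref{eq:main} as $\Area(f)-\Area(g)\le\int_M E$, where
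\begin{equation}\label{eq:E}
E(x)=1-J_\delta(x)+2\sum|\det(I+\delta A_\xi)|
\end{equation}
and the sum is over those of the two unit normals at $x$ that belong to $N_\delta$.

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
At a given point, choose the unit normal $\nu$ so that the eigenvalues $a,b$ of $\delta A_\nu$ satisfy $a\ge|b|$. Then $a+b=\delta|H|$ and $ab=\delta^2K$. If $a<1$, then $E=1-J_\delta\le(a+b)+(ab)_-$. If $a\ge1$, then
\[
E=1+2\big[(1-a)(1-b)\big]_-+2\big[(1+a)(1+b)\big]_-=
\begin{cases}
1,& b\ge1,\\
2(a+b)-2ab-1,& |b|\le1,\\
-4ab-3,& b\le-1 .
\end{cases}
\]
In every case $E\le2(a+b)+4(ab)_-$. This proves \eqref{eq:surfaces}.

A homeomorphism between smooth closed surfaces is a uniform limit of diffeomorphisms \cite{Munkres}. Thus for every $\delta'>d_F(\Sigma_1,\Sigma_2)$ there is a diffeomorphism $\Sigma_1\to\Sigma_2$ that moves no point by more than $\delta'$. Apply \eqref{eq:surfaces} with $g$ equal to this map and to its inverse, and let $\delta'\to d_F(\Sigma_1,\Sigma_2)$. Since $2\int K_-=\int|K|-2\pi\chi$ by the Gauss--Bonnet theorem, we obtain \eqref{eq:pairs}.
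\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:codim}

Suppose first that $d=n+1$. The function $P=\sum_{k\ge1}\delta^k|\sigma_k(A_\xi)|$ does not depend on the choice of the unit normal. On $M_\delta$, the function \eqref{eq:E} satisfies $E=1-J_\delta\le P$. At any other point, $\det(I+sA_\xi)$ vanishes for some $|s|\le\delta$, so $P\ge1$. Each determinant in \eqref{eq:E} is negative, and hence has absolute value at most $P-1$. Thus $E\le4P$ everywhere. As $N$ covers $M$ twice, the theorem holds with $C=2$.

In higher codimension a whole sphere of normal segments issues from each point, and we cannot expect all of them to satisfy (F). We work at a larger radius, where it is enough that most of them do. Put
\[
r=8\delta,\qquad Q=\sum_{k=1}^n\delta^k\int_N|\sigma_k(A_\xi)| ,
\]
and let $C$ denote constants depending only on $n$ and $d$. A \emph{cap} in the fibre $N_x$ is a set $\{\xi\in N_x:\langle\xi,\eta\rangle\ge1/2\}$ with $\eta\in N_x$. All caps have the same measure $c_0=c_0(n,d)>0$.

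Let $M'\subset M_\delta$ be the open set of points at which $r\|A_\xi\|<1/2$ for all unit normals $\xi$.

\begin{lemma}\label{lem:most}
There is a measurable set $M''\subset M'$ with $|M\setminus M''|\le CQ$ such that, for each $x\in M''$, every cap in $N_x$ contains a vector $\xi$ that satisfies alternative {\rm(F)} of Lemma \ref{lem:ray} with $a=r/2$.
\end{lemma}

\begin{proof}
If $x\notin M'$, there is a unit tangent vector $e$ such that the linear functional $\xi\mapsto\langle A_\xi e,e\rangle$ has norm at least $1/(2r)$. For all $\xi$ in some cap, $A_\xi$ then has an eigenvalue that is at least $1/(4r)$. For these $\xi$, the polynomial $\det(I+sA_\xi)$ has a root with $|s|\le4r$, and so $\sum_k(4r)^k|\sigma_k(A_\xi)|\ge1$. Hence $|M\setminus M'|\le CQ$.

We apply Lemma \ref{lem:count} with
\[
W=\{(x,v):x\in M',\ r/3<|v|<r\},\qquad Y=N,\qquad\varpi(x,v)=v/|v| .
\]
At $v=s\xi$, the map $d\varpi\circ(d\Phi)^{-1}$ annihilates $\xi$. Its restriction to $\xi^\perp$ has Jacobian $(s^{d-n-1}\det(I+sA_\xi))^{-1}$. We may thus take the constant weight $\omega=2^{-n}(r/3)^{d-n-1}$. Let $X=N_r$ and $h(\eta)=\Phi(r\eta)$, let $\zeta$ be the base point map, and take $\ell=2$, as Lemma \ref{lem:morse}(i) allows. By \eqref{eq:jac}, the resulting set $S\subset N$ satisfies
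\[
|S|\le C\int_{N_r}|\det(I+rA_\eta)|\le CQ .
\]
The second inequality holds because the determinant is negative on $N_r$.

Let $B$ be the union of $S$ and the null set $\varpi(W\cap\Phi^{-1}(Z_r))$. If $\xi\notin B$ is based at a point of $M'$, then Lemma \ref{lem:ray} applies with $a=r/2$ and (B) fails. Let $M''$ consist of those $x\in M'$ for which $B\cap N_x$ is measurable with measure less than $c_0$. By Fubini's theorem, $|M'\setminus M''|\le|B|/c_0\le CQ$.
\end{proof}

\begin{lemma}\label{lem:foot}
For each $x\in M''$ there are $y\in M$ and a normal vector $v$ at $x$ such that $|v|<\delta$, $g(y)=f(x)+v$, and $x$ is a $3\delta$-foot of $g(y)$ at $y$.
\end{lemma}

\begin{proof}
Write $w=f-f(x)=w^\top+w^\perp$, where the splitting is with respect to the tangent and normal spaces at $x$. Let $G_\rho$ be the component of $x$ in $\{|w|<\rho\}$.

Suppose that $\xi\in N_x$ satisfies (F) with $a=r/2=4\delta$. In the notation of Lemma \ref{lem:ray}, we have $G_{4\delta}\subset C_{r/2}$. So \eqref{eq:ball} gives $2r\langle w,\xi\rangle<|w|^2$ on $G_{4\delta}\setminus\{x\}$. Since every cap contains such a vector $\xi$,
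\begin{equation}\label{eq:pinch}
r|w^\perp|<|w|^2\quad\text{on }G_{4\delta}\setminus\{x\}.
\end{equation}
In particular $|w^\perp|<|w|/2$ there. Thus $x$ is the only zero of $w^\top$ in $G_{2\delta}$, it is non-degenerate, and $|w^\top|\ge\sqrt3\,\delta$ on $\partial G_{2\delta}$. The degree argument in the proof of Lemma \ref{lem:cover} produces $y\in G_{2\delta}$ such that $p=g(y)$ equals $f(x)+v$ for a normal vector $v$ at $x$.

We have $|v|<|w(y)|+\delta<r/2$. Hence \eqref{eq:pinch} shows that
\[
d_p^2-|v|^2=|w|^2-2\langle w^\perp,v\rangle>0\quad\text{on }G_{4\delta}\setminus\{x\}.
\]
So $x$ is the unique minimum point of $d_p$ on $G_{4\delta}$, and $|v|\le d_p(y)<\delta$. By the triangle inequality, the component of $x$ in $\{d_p<3\delta\}$ contains $G_{2\delta}$ and is contained in $G_{4\delta}$. It therefore contains $y$, and has $x$ as its unique minimum point.
\end{proof}

Apply Lemma \ref{lem:count} once more, now with radius $3\delta$, the data \eqref{eq:standard}, and $X=M$, $h=g$, $\zeta=\mathrm{id}$, $\ell=1$. By Lemma \ref{lem:foot} the resulting set contains $M''$, so that $\int_{M''}J_\delta\le\Area(g)$. Each $\sigma_k(A_\xi)$ is a homogeneous polynomial of degree $k$ in $\xi$, and all norms on the space of such polynomials are equivalent. Hence, for $x\in M_\delta$,
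\[
1-J_\delta(x)\le\sum_{k=1}^n\delta^k\max_{\xi\in N_x}|\sigma_k(A_\xi)|\le C\sum_{k=1}^n\delta^k\int_{N_x}|\sigma_k(A_\xi)| .
\]
Together with Lemma \ref{lem:most}, this gives
\[
\Area(f)-\Area(g)\le|M\setminus M''|+\int_{M''}(1-J_\delta)\le CQ,
\]
and Theorem \ref{thm:general} is proved.

\section{The necessity of both curvature integrals}\label{sec:examples}

It remains to prove Proposition \ref{prop:examples}. A homeomorphism of solids restricts to their boundaries, so in both examples $d_F(\Sigma_1,\Sigma_2)\to0$ as well.

\begin{proof}[Proof of Proposition \ref{prop:examples}{\rm(a)}]
Let $\Omega_2$ be a large cube with smoothly rounded edges and corners, whose flat top face contains $[0,1]^2\times\{0\}$ in its interior. Fix a non-zero function $\psi\in C_c^\infty((0,1)^2)$ and put
\[
u_j(x_1,x_2)=j^{-1}\psi(x_1,x_2)\sin(jx_1).
\]
Let $\theta$ be a fixed smooth function of one variable, supported close to $0$, with $\theta(0)=1$. For large $j$, the map $(x,z)\mapsto(x,z+\theta(z)u_j(x))$ is a diffeomorphism of $\R^3$ that moves points by $O(1/j)$. Let $\Omega_1$ be the image of $\Omega_2$. Its boundary is obtained from $\Sigma_2$ by replacing the unit square with the graph of $u_j$.

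We have $\partial_{11}u_j=O(j)$, $\partial_{12}u_j=O(1)$ and $\partial_{22}u_j=O(1/j)$. Therefore $\det D^2u_j$ is bounded, and so is $\int_{\Sigma_1}|K|$. On the other hand, $|Du_j|^2=\psi^2\cos^2(jx_1)+O(1/j)$. Hence
\[
\Area(\Sigma_1)-\Area(\Sigma_2)\longrightarrow\frac1{2\pi}\int_{[0,1]^2}\int_0^{2\pi}\Big(\sqrt{1+\psi^2\cos^2t}-1\Big)\,dt\,dx>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}{\rm(b)}]
Divide the unit square into $j^2$ equal square cells, with $j$ large, and put $\varepsilon=j^{-3}$. Let $F_1$ be the square with open discs of radius $\varepsilon$ removed around the interior vertices of the grid. Let $F_2$ be obtained from $F_1$ by also removing such discs around the midpoints of the interior edges.

Let $\Omega_1$ consist of the two plates $F_1\times[0,\varepsilon]$ and $F_1\times[2\varepsilon,3\varepsilon]$, joined by a vertical solid cylinder of radius $\varepsilon$ at the centre of each cell. Let $\Omega_2=F_2\times[0,\varepsilon]$. Round off all edges and corners within distance $\varepsilon/10$, using fixed models scaled by $\varepsilon$.

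The second fundamental forms are $O(1/\varepsilon)$, and they vanish outside sets of area $O(\varepsilon+j^2\varepsilon^2)=O(\varepsilon)$. Their $L^1$ norms are thus bounded. Moreover, $\Area(\Sigma_1)\to4$ and $\Area(\Sigma_2)\to2$.

In each solid, the part lying over a closed cell is a topological $3$-ball. If two cells share an edge, the corresponding balls meet in exactly two boundary discs. In $\Omega_1$ there is one disc in each plate, and in $\Omega_2$ there is one on each side of the hole at the midpoint. All other pairs of balls are disjoint, and all these discs are mutually disjoint.

Pair the discs of $\Omega_1$ with those of $\Omega_2$ over the same edge. Choose homeomorphisms between paired discs that respect the boundary orientations of the adjacent balls. By the classification of compact planar surfaces, these maps extend to homeomorphisms between the boundary spheres of corresponding balls. They then extend to the balls by coning. The result is a homeomorphism $\Omega_1\to\Omega_2$ that keeps every point over its cell, and so $d_F(\Omega_1,\Omega_2)\le2/j$.
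\end{proof}

\begin{remark}
In both examples the Fr\'echet distance is $O(1/j)$. In the first, $\int|H|=O(j)$, and in the second, $\int|K|=O(j^2)$. Hence neither power of $\delta$ in \eqref{eq:pairs} can be raised, even for surfaces in a fixed ball. We do not know the best values of the constants $2$ and $4$ in \eqref{eq:surfaces}. Concentric spheres show that the first cannot be less than $1$.
\end{remark}

\end{document}
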